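\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ks}{K^{\mathrm{sine}}}
\newcommand{\Kt}{\widetilde{K}_{x^{(m)}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Short Proofs for the Rising GUE Process with a Fixed Initial Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Himwich's formula for the correlation kernel of the rising GUE eigenvalue process with a fixed initial level, and of its convergence, at rate $T^{-1/2}$ after $T$ steps, to the extended semi-discrete sine kernel. The formula follows from row and column operations on one determinant. The convergence follows from one estimate on a logarithmic derivative, along explicit contours which do not depend on the initial configuration. We also reprove the application to fixed-energy bulk universality for complex Wigner matrices with $4+\varepsilon$ moments.
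\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
This article concerns the eigenvalues of a fixed $m\times m$ Hermitian matrix to which Gaussian rows and columns are attached one at a time. Himwich \cite{Him26} showed that they form a determinantal process with a double contour integral kernel (Theorem~\ref{t:kernel}). The same paper shows that, for a typical Wigner starting matrix, this kernel is close to the extended semi-discrete sine kernel after polylogarithmically many steps (Theorem~\ref{t:conv}), and deduces bulk universality for Wigner matrices (Theorem~\ref{t:univ}). The three statements are due to \cite{Him26}. Our contribution is a simpler proof of each, which uses no result from that paper.

The process without an initial condition was studied by Baryshnikov \cite{Bar01}. Its kernel was found by Johansson and Nordenstam \cite{JN06}, and its bulk limit, the bead process of Boutillier \cite{Bou09}, was obtained by Adler, Nordenstam, and van Moerbeke \cite{ANV14}. Metcalfe \cite{Met13} and Petrov \cite{Pet14} found related kernels for interlacing arrays with a fixed top level.

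In \cite{Him26}, the kernel is derived by proving a variant of the Eynard-Mehta theorem \cite{EM98,BR05}, regularizing the interlacing function, inverting a Vandermonde matrix in the Hermite basis, and re-summing the result with Fourier transforms. The asymptotic analysis there follows Gorin and Petrov \cite{GP19}. It locates the critical point of an action which depends on the initial configuration, traces the steepest descent curves, and joins them across a shrinking strip around the real axis. We replace these steps with two observations.
\begin{enumerate}
\item Every correlation function is a Vandermonde-type determinant bordered by one row and one column for each point (Lemma~\ref{l:border}). The new rows may be any functions with a prescribed jump, decay, and top derivative. A single Cauchy integral has these properties and vanishes on the initial configuration, so the determinant becomes block triangular.
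\item In the upper half-plane the limiting action is $\log z+az$ with $|a|=1$. Its real part has a maximum at $z_0=-1/a$ along the ray through $z_0$, and a minimum there along the unit circle. The condition $\log^4m\ll T\ll m^{2/3}$ makes the derivative of the true action differ from its limit by $O(T^{-1/2})$. This is the width of the saddle, so the ray and the circle serve for every admissible initial configuration.
\end{enumerate}

Several ingredients are standard. Integrating a determinant over interlacing variables is classical; see Kuijlaars \cite{Kui15}, who also treats the addition of one Gaussian row. Recognizing a kernel through its jump and boundary conditions is in the spirit of the inverse Kasteleyn matrix \cite{Ken97}. Obtaining a sine kernel as the residue left by crossing contours is the method of \cite{Oko02}, which is also used in \cite{GP19,Him26}.

For Theorem~\ref{t:univ} we keep the strategy of \cite{Him26}, which is to make the last few rows Gaussian. We exchange whole rows rather than single entries, and so avoid truncation and Green's function comparison. As in Huang \cite{Hua22}, this rests on the Schur complement and on a central limit theorem for the projections of a row onto the eigenvectors of a minor; see \cite{ER26} for a recent use of such a limit theorem for sparse graphs. The weak delocalization bound we need follows the argument of Erd\H{o}s, Schlein, and Yau \cite{ESY09}.

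\subsection{Ensembles and Processes}
We write $\N=\{1,2,\ldots\}$, $\gamma(x)=(2\pi)^{-1/2}e^{-x^2/2}$, and $\rho_{sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$.

\begin{definition}[Wigner Matrix]\label{d:wigner}
Fix $\varepsilon,C_0>0$. A Wigner matrix is a Hermitian matrix $(h_{ij})$ whose entries with $i\le j$ are independent and centered, with $\E|h_{ij}|^2=1$ and $\E|h_{ij}|^{4+\varepsilon}\le C_0$. The diagonal entries have a common law. The entries with $i<j$ have a common law with $\E h_{ij}^2=0$. The GUE is the Gaussian case. All constants below may depend on $\varepsilon$ and $C_0$.
\end{definition}

Let $\Conf_n$ be the set of real tuples $x_1\ge\cdots\ge x_n$, and let $\Conf_n^0$ be the subset on which the inequalities are strict. The law on $\Conf_n$ of the spectrum of an $n\times n$ Wigner matrix is denoted by $\PP_n^W$. For $x\in\Conf_n$ and $x'\in\Conf_{n+1}$, we write $x\prec x'$ if $x'_j\ge x_j\ge x'_{j+1}$ for all $j\le n$.

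\begin{definition}[Rising GUE Process]
The rising GUE process started at $x^{(m)}\in\Conf_m^0$ is the Markov chain $x^{(m+1)},x^{(m+2)},\ldots$ with transition densities
\begin{equation}\label{e:transition}
p_{n,n+1}(x;x')=\mathbf 1_{x\prec x'}\frac{D_{n+1}(x')}{D_n(x)},\qquad
D_n(x):=\prod_{i<j}(x_i-x_j)\prod_{j}\gamma(x_j)=\det\big[\partial^{i-1}\gamma(x_j)\big]_{i,j=1}^n .
\end{equation}
We regard it as a point process on $\N\times\R$, in which $(s,x)$ stands for a particle at position $x$ on level $m+s$.
\end{definition}

The last equality in \eqref{e:transition} is the Vandermonde identity, since $\partial^i\gamma/\gamma$ is a polynomial with leading term $(-x)^i$. The density $p_{n,n+1}(x;\cdot)$ is that of the spectrum of a Hermitian matrix with eigenvalues $x$ after one GUE row and column are attached; see \cite[Section 6]{FR05} or \cite[Section 6]{Kui15}.

\begin{definition}[Extended Semi-Discrete Sine Kernel]\label{d:sine}
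For $\Im a>0$, set
\[
\Ks_a(n_1,x_1;n_2,x_2)=
\begin{cases}
\frac1{2\pi i}\int_{[\bar a,a]}z^{n_1-n_2}e^{z(x_2-x_1)}\,dz,& n_1\ge n_2,\\[3pt]
-\frac1{2\pi i}\int_{(\Re a+i\R)\setminus[\bar a,a]}z^{n_1-n_2}e^{z(x_2-x_1)}\,dz,& n_1<n_2,
\end{cases}
\]
with both contours oriented upward. When $n_2=n_1+1$ the integral is improper and jumps at $x_1=x_2$. There we assign it the limit as $x_2\downarrow x_1$.
\end{definition}

\subsection{Main Results}
The first theorem identifies the kernel.

\begin{theorem}[Theorem 1.7, \cite{Him26}]\label{t:kernel}
Let $x^{(m)}\in\Conf_m^0$ and $\Psi(w):=e^{-w^2/2}\prod_{r=1}^m(w-x_r^{(m)})$. The rising GUE process started at $x^{(m)}$ is determinantal with respect to the product of counting and Lebesgue measure on $\N\times\R$, with kernel
\begin{equation}\label{e:kernel}
\Kt(s,x;t,y)=\frac{s!}{(t-1)!}\frac1{(2\pi i)^2}\int_{b+i\R}dz\oint_{c(x)}dw\,
\frac{(z-y)^{t-1}}{(w-x)^{s+1}}\frac{\Psi(w)}{\Psi(z)}\frac1{z-w}.
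\end{equation}
Here $b>y$ is any number such that $(y,b]$ contains none of $x,x_1^{(m)},\ldots,x_m^{(m)}$. The line is oriented upward, and $c(x)$ is a small counterclockwise circle around $x$ which does not meet it.
\end{theorem}

The integral does not depend on $b$, by Cauchy's theorem and the Gaussian decay of $1/\Psi$ in vertical strips. We also use \eqref{e:kernel} to define $\Kt$ when $x^{(m)}$ has repeated entries. The second theorem gives its bulk limit.

\begin{theorem}[Theorem 1.8, \cite{Him26}]\label{t:conv}
Let $T=T(m)$ be integers with $\log^4m\ll T\ll m^{2/3}$. There are events $\Omega_m\subset\Conf_m$ with $\PP_m^W(\Omega_m)\ge1-m^{-25}$ which have the following property. For every compact $K\subset\N\times\R$ and $\alpha\in(0,2)$ there are $C,m_0$ such that
\begin{equation}\label{e:conv}
\left|\frac{(-\sqrt m)^{n_2-n_1}}{\sqrt m}\Kt\Big(n_1+T,X\sqrt m+\frac{x_1}{\sqrt m};n_2+T,X\sqrt m+\frac{x_2}{\sqrt m}\Big)-\Ks_{a(X)}(n_1,x_1;n_2,x_2)\right|\le CT^{-1/2}
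\end{equation}
whenever $m>m_0$, $x^{(m)}\in\Omega_m$, $|X|<2-\alpha$, and $(n_1,x_1),(n_2,x_2)\in K$. Here $a(X)=X/2+i\pi\rho_{sc}(X)$.
\end{theorem}

\begin{remark}
We have made two conventions explicit, so that \eqref{e:conv} holds at every point. The factor $(-\sqrt m)^{n_2-n_1}$ is a conjugation; in \cite{Him26} it is left out of the statement, and the proof works up to gauge transformations. At the jump in Definition~\ref{d:sine}, a null set, the definition in \cite{Him26} gives the mean of the two one-sided limits. We take the side selected by the condition $b>y$. Neither convention affects any correlation measure.
\end{remark}

The third theorem is the application to Wigner matrices. Given $n$, $X$, and a function $F$ on $\R^k$, define, for a Hermitian matrix $M$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$,
\begin{equation}\label{e:stat}
\xi_j(M):=\sqrt n(\lambda_j-X\sqrt n),\qquad
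S(M):=\sum_{j_1,\ldots,j_k\text{ distinct}}F\big(\rho_{sc}(X)\xi_{j_1}(M),\ldots,\rho_{sc}(X)\xi_{j_k}(M)\big).
\end{equation}
Thus $\E S(M)$ is the integral of $F$ against the rescaled $k$-point correlation measure.

\begin{theorem}[Theorem 1.11, \cite{Him26}]\label{t:univ}
Let $H$ be an $n\times n$ Wigner matrix and $G$ an $n\times n$ GUE matrix. For $k\in\N$, $\alpha\in(0,2)$, and compact $U\subset\R$, there are $c=c(k)>0$ and $C,n_0$ depending on $k,\alpha,U$ such that
\[
|\E S(H)-\E S(G)|\le Cn^{-c}\|F\|_{C^1}
\]
for all $n>n_0$, all $|X|<2-\alpha$, and all $F\in C_c^1(\R^k)$ supported in $U^k$.
\end{theorem}

\subsection{Organization}
Section~\ref{s:prelim} records two elementary identities and the rigidity estimate. Theorem~\ref{t:kernel} is proved in Section~\ref{s:kernel} with no outside input. Theorem~\ref{t:conv} is proved in Section~\ref{s:conv}, where rigidity is used only to bound the probability of $\Omega_m$. Section~\ref{s:univ} contains the proof of Theorem~\ref{t:univ}. We do not treat the extensions discussed in the remarks and appendices of \cite{Him26}.

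\section{Preliminaries}\label{s:prelim}

\subsection{Correlation Functions}
For the process started at $x\in\Conf_n^0$, let $\rho_x((t_a,y_a)_{a\le k})$ be the $k$-point correlation function. It is obtained from the joint density of the levels by placing a particle at each $(t_a,y_a)$ in every possible way and integrating out the other particles. It equals $1$ if $k=0$. Since null sets do not matter, we always take $x_1,\ldots,x_n,y_1,\ldots,y_k$ to be distinct.

Put $x_0=+\infty$, $x_{n+1}=-\infty$, and $I_j=(x_j,x_{j-1})$. The next level $x'$ has exactly one particle $x'_j$ in each of $I_1,\ldots,I_{n+1}$. Label the points so that $t_a\ge2$ for $a\le l$ and $t_a=1$ for $a>l$. By \eqref{e:transition} and the Markov property,
\begin{equation}\label{e:markov}
D_n(x)\,\rho_x\big((t_a,y_a)_{a\le k}\big)=\int^*D_{n+1}(x')\,\rho_{x'}\big((t_a-1,y_a)_{a\le l}\big)\,dx'.
\end{equation}
The symbol $\int^*$ means that $x'_j$ is set equal to $y_a$ if $I_j$ contains a point $y_a$ with $a>l$, and is integrated over $I_j$ otherwise. Its value is zero if two such points lie in the same interval.

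\subsection{The Sine Kernel as an Arc Integral}
The two cases of Definition~\ref{d:sine} can be written as one.

\begin{lemma}\label{l:arc}
If $|a|=1$, then $\Ks_a(n_1,x_1;n_2,x_2)=\frac1{2\pi i}\int_{\bar a}^az^{n_1-n_2}e^{z(x_2-x_1)}dz$, where the path is the arc of the unit circle through $-1$ if $x_1\le x_2$, and through $1$ if $x_1>x_2$.
\end{lemma}

\begin{proof}
For $n_1\ge n_2$ the integrand is entire. Let $n_1<n_2$ and $x_1\ne x_2$. The arc and the two half-lines of Definition~\ref{d:sine} form a contour with no pole on the side where the exponential decays. The integral over this contour vanishes by Jordan's lemma. The case $x_1=x_2$ follows by letting $x_2\downarrow x_1$.
\end{proof}

\subsection{Eigenvalue Rigidity}
The discrepancy of a finite configuration $x$ is
\[
\mathcal D_n(x):=\sup_{t\in\R}\Big|\#\{j:x_j\le t\sqrt n\}-n\int_{-\infty}^t\rho_{sc}\Big|.
\]

\begin{theorem}[Theorem 1.4, \cite{GNTT18}]\label{t:rigid}
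For every $p>0$ there is a constant $C_p$ such that $\PP_n^W(\mathcal D_n>C_p\log^2n)\le n^{-p}$ for all $n$.
\end{theorem}

This is the tail bound of \cite{GNTT18} with a moment of order $\log n$. That paper is written for real symmetric matrices and notes the extension to Hermitian matrices in its introduction. It is the same input that \cite{Him26} uses for the matrices of Definition~\ref{d:wigner}.

\section{Identification of the Determinantal Kernel}\label{s:kernel}
We deduce Theorem~\ref{t:kernel} from two lemmas, which are proved in Sections~\ref{s:border} and~\ref{s:cauchy}. Derivatives of piecewise smooth functions are taken pointwise and from the left, so no delta functions occur. Let
\[
V_n:=\{p\gamma:p\text{ a polynomial of degree}<n\}=\operatorname{span}(\gamma,\partial\gamma,\ldots,\partial^{n-1}\gamma).
\]

\begin{definition}
Let $n,t\in\N$ and $y\in\R$. A function $u$ on $\R$ has \emph{type} $(n,t,y)$ if it and all of its derivatives decay faster than any power at $\pm\infty$, and
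\[
u(x)=\hat u(x)-\mathbf 1_{x>y}\frac{(x-y)^{t-1}}{(t-1)!}\qquad\text{with $\hat u$ smooth and }\partial^t\hat u\in V_{n+t}.
\]
\end{definition}

If $t\ge2$, such a function is continuous and $\partial u$ has type $(n+1,t-1,y)$. In the determinants below we display a typical row, and the subscript lists the functions $\phi$ which index the rows.

\begin{lemma}\label{l:border}
Let $x\in\Conf_n^0$, and let $u_a$ be any function of type $(n,t_a,y_a)$ for $1\le a\le k$. Then
\begin{equation}\label{e:border}
D_n(x)\,\rho_x\big((t_a,y_a)_{a\le k}\big)=
\det\Big[\phi(x_1),\ldots,\phi(x_n)\ \Big|\ \big(\partial^{t_b}\phi(y_b)\big)_{b\le k}\Big]_{\phi=\gamma,\ldots,\partial^{n-1}\gamma,\,u_1,\ldots,u_k}.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:cauchy}
Let $t\in\N$ and $\Psi(y)\ne0$. There is a function $u$ of type $(m,t,y)$ which vanishes at $x_1^{(m)},\ldots,x_m^{(m)}$ and satisfies $\partial^su(x)=\Kt(s,x;t,y)$ for all $s\in\N$ and $x\in\R$.
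\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
Apply Lemma~\ref{l:border} at $x=x^{(m)}$, with the functions $u_a$ given by Lemma~\ref{l:cauchy}. The lower left block is zero, and the upper left block has determinant $D_m(x^{(m)})$. The correlation function is therefore $\det[\partial^{t_b}u_a(y_b)]_{a,b}=\det[\Kt(t_b,y_b;t_a,y_a)]_{a,b}$.
\end{proof}

\subsection{The Bordered Determinant}\label{s:border}

\begin{proof}[Proof of Lemma~\ref{l:border}]
For $k=0$ the claim is \eqref{e:transition}. We induct on $\max_at_a$, for all $n$ at once, by showing that the determinant $\Delta$ in \eqref{e:border} satisfies the recursion \eqref{e:markov}. Label the points as in that recursion. Let $\Phi(x)=\int_{-\infty}^x\gamma$, and let $\mathcal H$ be the list $\Phi,\gamma,\ldots,\partial^{n-1}\gamma$. The derivatives of these functions form a basis of $V_{n+1}$. We first claim that
\begin{equation}\label{e:increments}
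\Delta=\det\Big[\big(\phi(x_{j-1})-\phi(x_j)\big)_{j\le n+1}\ \Big|\ \big(\partial^{t_b}\phi(y_b)\big)_{b\le k}\Big]_{\phi=\mathcal H,\,u_1,\ldots,u_k}.
\end{equation}
Indeed, every $\phi$ vanishes at $-\infty$, so replacing column $j$ by the sum of columns $j,\ldots,n+1$ turns it into $\phi(x_{j-1})$. The first column becomes $\phi(+\infty)$, which is $1$ for $\Phi$ and $0$ for every other row. Expanding along it gives $\Delta$.

Next let $a>l$, so that $t_a=1$. Then $\hat u_a$ vanishes at $-\infty$ and has derivative in $V_{n+1}$, so it lies in the span of $\mathcal H$. A row operation therefore replaces $u_a$ by the step function $-\mathbf 1_{(y_a,\infty)}$. The new row has a single nonzero entry, equal to $-1$, in the column $j$ for which $y_a\in I_j$. If two such points share an interval, then $\Delta=0$, in agreement with \eqref{e:markov}.

Otherwise, for each $a>l$, exchange that column $j$ with the column $\partial\phi(y_a)$. This moves the entry $-1$ to the diagonal, and expanding along its row cancels the sign of the exchange. The remaining functions $\phi$ are continuous, so $\phi(x_{j-1})-\phi(x_j)=\int_{I_j}\partial\phi$. By linearity in each column,
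\[
\Delta=\int^*\det\Big[\partial\phi(x'_1),\ldots,\partial\phi(x'_{n+1})\ \Big|\ \big(\partial^{t_b-1}(\partial\phi)(y_b)\big)_{b\le l}\Big]_{\phi=\mathcal H,\,u_1,\ldots,u_l}dx'.
\]
The functions $\partial\phi$ are $\gamma,\ldots,\partial^n\gamma,\partial u_1,\ldots,\partial u_l$, and $\partial u_a$ has type $(n+1,t_a-1,y_a)$. By the induction hypothesis, the integrand is the integrand of \eqref{e:markov}.
\end{proof}

\subsection{The Cauchy Integral}\label{s:cauchy}

\begin{proof}[Proof of Lemma~\ref{l:cauchy}]
Put $q(z)=(z-y)^{t-1}/(t-1)!$ and, with $b$ as in Theorem~\ref{t:kernel},
\[
u(x):=\frac{\Psi(x)}{2\pi i}\int_{b+i\R}\frac{q(z)}{\Psi(z)}\frac{dz}{z-x}.
\]
One value of $b$ serves for all $x\le y$, and for $x\ne y$ the line may be moved to $y+i\R$. Cauchy's formula for the $w$ integral in \eqref{e:kernel} then gives $\partial^su(x)=\Kt(s,x;t,y)$. The factor $\Psi(x)$ gives the required zeros and decay.

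It remains to find $\hat u$. For $P(z)=\prod_r(z-x_r^{(m)})$ we have
\[
\frac{P(x)}{P(z)(z-x)}=\frac1{z-x}-\frac1{P(z)}\cdot\frac{P(z)-P(x)}{z-x}.
\]
The last term is a polynomial in $x$ of degree less than $m$, so it contributes an element $v\in V_m$ to $u$. In the first term we move the line to the right of $x$, which crosses a pole with residue $q(x)$ exactly when $x>y$. Hence $u=v+\mathcal C[q]-\mathbf 1_{x>y}\,q$, where $\mathcal C[q]$ is the smooth function
\[
\mathcal C[q](x):=\frac1{2\pi i}\int_{b'+i\R}q(z)\frac{e^{(z^2-x^2)/2}}{z-x}\,dz,\qquad b'>x.
\]
Since
\[
(\partial_x+\partial_z)\frac{e^{(z^2-x^2)/2}}{z-x}=e^{(z^2-x^2)/2},
\]
integration by parts shows that $\partial\,\mathcal C[p]-\mathcal C[p']$ is a multiple of $\gamma$ for every polynomial $p$. As $\partial^tq=0$, applying this $t$ times gives $\partial^t\mathcal C[q]\in V_t$. So $\hat u=v+\mathcal C[q]$ satisfies $\partial^t\hat u\in V_{m+t}$.
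\end{proof}

\section{Bulk Limit of the Kernel}\label{s:conv}
Theorem~\ref{t:conv} is a consequence of the following deterministic statement.

\begin{proposition}\label{p:det}
For every compact $K\subset\N\times\R$ and $\alpha\in(0,2)$ there are $C,T_0$ such that \eqref{e:conv} holds for all $|X|<2-\alpha$, all $(n_1,x_1),(n_2,x_2)\in K$, and all $m$, $T$, and $x^{(m)}\in\Conf_m$ with
\[
T_0\le T\le m^{2/3}\qquad\text{and}\qquad\mathcal D_m(x^{(m)})\le\sqrt T.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Take $\Omega_m=\{\mathcal D_m\le C_{25}\log^2m\}$, which has the required probability by Theorem~\ref{t:rigid}. For large $m$, the hypotheses of Proposition~\ref{p:det} hold on $\Omega_m$.
\end{proof}

We define the contours in Section~\ref{s:contours} and prove the proposition in Section~\ref{s:proofdet}, using one lemma whose proof is in Section~\ref{s:descent}. Throughout, $T$ is large, and $C,c>0$ and all implicit constants depend only on $K$ and $\alpha$.

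\subsection{Choice of Contours}\label{s:contours}
Write $a=a(X)$, so that $|a|=1$, and set
\[
z_0:=-1/a=-\bar a,\qquad\beta:=\Im a(2-\alpha)\le\Im z_0,\qquad R:=4/\beta\ge4.
\]
Let $\Sigma^+$ be the segment from $0$ to $Rz_0$, followed by the vertical half-line $Rz_0+i[0,\infty)$. Let $\Sigma$ be the union of $\Sigma^+$ and its complex conjugate, oriented upward. Let $\mathbb T$ be the counterclockwise unit circle and $\mathbb T^+$ its closed upper half. We rescale $\Psi$ by setting
\[
\psi(z):=\Psi(\sqrt m\,\zeta),\qquad\zeta=\zeta(z):=X+\frac{x_2+Tz}{m}.
\]

\begin{lemma}\label{l:descent}
Under the hypotheses of Proposition~\ref{p:det}, for $z\in\Sigma^+\setminus\{0\}$ and $w\in\mathbb T^+$,
\[
\Big|\frac{z^T\psi(z_0)}{\psi(z)}\Big|\le Ce^{-\sqrt T|z-z_0|},\qquad
\Big|\frac{\psi(w)}{\psi(z_0)}\Big|\le Ce^{-\sqrt T|w-z_0|}.
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{p:det}}\label{s:proofdet}
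Put $\theta=(x_1-x_2)/T$. Both kernels in \eqref{e:conv} are right-continuous in $x_2$. After enlarging $K$, we may therefore assume that $\theta\ne0$ and $\psi(0)\ne0$, and take $b=y$ in \eqref{e:kernel}. Substitute $\sqrt m\,\zeta(z)$ and $\sqrt m\,\zeta(w)$ for the integration variables. Since $T^{n_2-n_1-1}(T+n_1)!/(T+n_2-1)!=1+O(T^{-1})$, the first term in \eqref{e:conv} equals $(-1)^{n_2-n_1}(1+O(T^{-1}))\,\mathcal I$, where
\[
\mathcal I=\frac1{(2\pi i)^2}\int_{i\R}dz\oint_{c(\theta)}dw\,J(z,w),\qquad
J(z,w):=\frac{z^{T+n_2-1}}{(w-\theta)^{T+n_1+1}}\frac{\psi(w)}{\psi(z)}\frac1{z-w}.
\]
As a function of $z$, the inner integral has only real nonzero poles, and it has Gaussian decay in vertical strips. So $i\R$ may be replaced by $\Sigma$. For each $z\in\Sigma\setminus\mathbb T$ we then enlarge $c(\theta)$ to $\mathbb T$, which crosses the pole $w=z$ if $|z|<1$. This gives $\mathcal I=\mathcal M+\mathcal E$, with
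\[
\mathcal M=\frac1{2\pi i}\int_{\Sigma\cap\{|z|<1\}}\frac{z^{T+n_2-1}}{(z-\theta)^{T+n_1+1}}\,dz,\qquad
\mathcal E=\frac1{(2\pi i)^2}\int_\Sigma dz\oint_{\mathbb T}dw\,J(z,w).
\]

The path in $\mathcal M$ consists of two radii, from $\bar z_0$ to $0$ to $z_0$, which cut the unit disc into two sectors. Push it across the sector which does not contain $\theta$. It becomes the arc through $1$ if $x_1<x_2$, and through $-1$ if $x_1>x_2$. On $\mathbb T$ the integrand is $z^{n_2-n_1-2}e^{(x_1-x_2)/z}+O(T^{-1})$. The substitution $z\mapsto-1/z$ and Lemma~\ref{l:arc} give
\[
\mathcal M=(-1)^{n_2-n_1}\Ks_a(n_1,x_1;n_2,x_2)+O(T^{-1}).
\]

It remains to show that $\mathcal E=O(T^{-1/2})$. We have $|\psi(\bar z)|=|\psi(z)|$, and $|z-\bar w|\ge|z-w|$ for $z,w$ in the upper half-plane. So it suffices to integrate $|J|$ over $\Sigma^+\times\mathbb T^+$. On this set,
\[
|z-z_0|\le2\big||z|-1\big|\le2|z-w|,\qquad\text{and hence}\qquad|w-z_0|\le3|z-w|.
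\]
The first inequality is clear on the segment, and follows from $|z|\ge4$ on the half-line. Therefore $3|z-w|\ge|z-z_0|^{1/2}|w-z_0|^{1/2}$. Also $|w-\theta|^{-T-n_1-1}\le C$ and $|z|^{n_2-1}\le Ce^{|z-z_0|}$. By Lemma~\ref{l:descent},
\[
|\mathcal E|\le C\int_{\Sigma^+}\frac{e^{-\sqrt T|z-z_0|/2}}{|z-z_0|^{1/2}}|dz|\int_{\mathbb T^+}\frac{e^{-\sqrt T|w-z_0|}}{|w-z_0|^{1/2}}|dw|.
\]
On both contours the distance to $z_0$ is comparable to the arc length from $z_0$, so each factor is $O(T^{-1/4})$. \qed

\subsection{Proof of Lemma~\ref{l:descent}}\label{s:descent}
Everything follows from an estimate on
\[
h(z):=-\frac{\psi'(z)}{T\psi(z)}=\zeta-\frac1m\sum_{r=1}^m\frac1{\zeta-x_r^{(m)}/\sqrt m}.
\]
For $\Im\zeta>0$, the Stieltjes transform of the semicircle law satisfies
\[
\zeta-\int\frac{\rho_{sc}(t)\,dt}{\zeta-t}=\frac{\zeta+i\sqrt{4-\zeta^2}}2=:a(\zeta),
\]
with the principal square root. This function is analytic across $(-2,2)$, where it agrees with $a(X)$. Integrating by parts against the counting function gives, for $\Im z>0$,
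\begin{equation}\label{e:h}
|h(z)-a(\zeta)|\le\frac{\mathcal D_m(x^{(m)})}m\int_\R\frac{dt}{|\zeta-t|^2}\le\frac{\pi}{\sqrt T\,\Im z}.
\end{equation}
If also $|z|\le R$, then $|\zeta-X|\le CT/m\le CT^{-1/2}$, and so $|h(z)-a|\le C/(\sqrt T\,\Im z)$. Integrate this along the segment from $z_0$ to $z$, and recall that $a=-1/z_0$. With $\ell(y):=\log(2+1/y)$, we obtain
\begin{equation}\label{e:log}
\log\Big|\frac{\psi(z)}{\psi(z_0)}\Big|=T\,\Re\Big(\frac z{z_0}-1\Big)+O\Big(\sqrt T\,|z-z_0|\,\ell(\Im z)\Big),\qquad|z|\le R,\quad\Im z>0.
\end{equation}

\emph{The segment.} Let $z=rz_0$ with $0<r\le R$, and let $\tau=\sqrt T|r-1|$. We have $\ell(\Im z)\le C\ell(r)$. We also have $r-1-\log r\ge c(r-1)^2\ell(r)$, because the ratio of the two sides is positive and has positive limits at $r=0$ and $r=1$. By \eqref{e:log},
\[
\log\Big|\frac{z^T\psi(z_0)}{\psi(z)}\Big|\le T(\log r-r+1)+C\tau\ell(r)\le\ell(r)(C\tau-c\tau^2).
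\]
If $\tau\ge(C+2)/c$, this is at most $-\tau$, since $\ell>1/2$. Otherwise $r\ge1/2$, and the right-hand side and $\tau$ are both bounded. This proves the first estimate on the segment.

\emph{The half-line.} Let $z=Rz_0+iv$ with $v\ge0$. Then $\Re\zeta=X+O(T^{-1/2})$ and $\Im z\ge4$. Since $2\Im a(\zeta)\ge\Re\sqrt{4-\zeta^2}\ge\sqrt{4-(\Re\zeta)^2}$, the bound \eqref{e:h} gives $\Im h(z)\ge\beta/2$. As $|z|\ge R=4/\beta$,
\[
\partial_v\log\Big|\frac{z^T}{\psi(z)}\Big|\le\frac T{|z|}-T\,\Im h(z)\le-\frac{\beta T}4\le-\sqrt T.
\]
So the first estimate extends from the point $Rz_0$ to the whole half-line.

\emph{The circle.} Let $w\in\mathbb T^+$ and $\tau=\sqrt T|w-z_0|$, so that $T\,\Re(w/z_0-1)=-\tau^2/2$. The modulus of every factor of $\Psi(x+iy)$ increases with $y\ge0$. Hence $|\psi(w)|\le|\psi(w+i/T)|$, and \eqref{e:log} at $w+i/T$ gives
\[
\log\Big|\frac{\psi(w)}{\psi(z_0)}\Big|\le1-\frac{\tau^2}2+C(\tau+1)\,\ell(\Im w+1/T).
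\]
If $\Im w\ge\beta/2$, the last factor is bounded. If not, then $\tau\ge\beta\sqrt T/2$ and the last factor is at most $\log(2+T)$. In both cases it is at most $C\log(2+\tau)$, so the right-hand side is at most $C-\tau$. \qed

\section{Proof of Theorem~\ref{t:univ}}\label{s:univ}
We make the last $T$ rows and columns of $H$ Gaussian, one at a time, and then apply Proposition~\ref{p:det}. We may assume that $\|F\|_{C^1}=1$, that $\varepsilon\le1$, and that $n$ is large. Constants now depend on $k,\alpha,U$. Set
\[
\sigma=\frac{\varepsilon}{8+\varepsilon},\qquad L=n^{\sigma/18},\qquad T=\big\lfloor L^{1/(4k+8)}\big\rfloor,\qquad m=n-T.
\]
For $0\le r\le T$, let $H_r$ be $H$ with its last $r$ rows and columns replaced by those of an independent GUE matrix.

\begin{lemma}\label{l:swap}
For $0\le r<T$, we have $|\E S(H_r)-\E S(H_{r+1})|\le CT^kL^{-1/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
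Summing Lemma~\ref{l:swap} gives $|\E S(H)-\E S(H_T)|\le C/T$. Condition on the upper left $m\times m$ corner of $H_T$, with spectrum $x^{(m)}$. By unitary invariance of the Gaussian rows, we may take this corner to be diagonal. By Theorem~\ref{t:rigid} with $p=k+1$ and the bound $|S|\le n^k$, we may assume that $\mathcal D_m(x^{(m)})<\sqrt{T-1}$, at a cost of $O(1/n)$.

If $x^{(m)}\in\Conf_m^0$, the spectrum of $H_T$ is level $m+T$ of the rising GUE process. Apply Theorem~\ref{t:kernel} and Proposition~\ref{p:det}, with $n_1=n_2=1$ and with $T-1$, $\alpha/2$, and $X'=X\sqrt{n/m}$ in place of $T$, $\alpha$, and $X$. They show that the points $\sqrt{m/n}\,\xi_j(H_T)$ are determinantal, with kernel
\[
e^{X'(y-x)/2}\,\frac{\sin(\pi\rho_{sc}(X')(y-x))}{\pi(y-x)}+O(T^{-1/2})
\]
on compact sets. The exponential cancels in determinants, and $\sqrt{n/m}\,\rho_{sc}(X)/\rho_{sc}(X')=1+O(T/n)$. Therefore
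\[
\E\big[S(H_T)\,\big|\,x^{(m)}\big]=\int_{\R^k}F(y)\det\Big[\frac{\sin\pi(y_a-y_b)}{\pi(y_a-y_b)}\Big]_{a,b=1}^k\,dy+O(T^{-1/2}).
\]
The left-hand side is continuous in $x^{(m)}$, so this also holds when $x^{(m)}$ has repeated entries. Thus $\E S(H)$ is within $O(T^{-1/2})$ of the integral. The same is true of $\E S(G)$, because $G$ is a Wigner matrix.
\end{proof}

The proof of Lemma~\ref{l:swap} uses two textbook inequalities. First, let $v$ have independent centered entries with $\E|v_j|^2=1$ and bounded moments of order $4+\varepsilon$. By \cite[Lemma B.26]{BS10}, every deterministic Hermitian matrix $M$ satisfies
\begin{equation}\label{e:quad}
\E|v^*Mv-\Tr M|^{2+\varepsilon/2}\le C(\Tr M^2)^{1+\varepsilon/4}.
\end{equation}
Second, let $Y=\sum_jY_j$ be a sum of independent centered vectors in $\R^d$, and let $\delta>0$. By Yurinskii's theorem \cite[Chapter 10, Theorem 10]{Pol02}, $Y$ can be coupled to a centered Gaussian vector $Z$ with the same covariance so that
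\begin{equation}\label{e:yur}
\PP(|Y-Z|>3\delta)\le C\eta(1+|\log\eta|),\qquad\eta:=d\,\delta^{-3}\sum_j\E|Y_j|^3,
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of Lemma~\ref{l:swap}]
After a permutation of the indices, $H_r$ and $H_{r+1}$ take the form
\[
B=\begin{pmatrix}A&v\\v^*&\omega\end{pmatrix},\qquad B'=\begin{pmatrix}A&g\\g^*&\omega'\end{pmatrix},
\]
with the same $A$. Both last columns are independent of $A$, the second is Gaussian, and $v$ and $g$ have the same real covariance. For a Hermitian matrix $M$, let $N_M(\xi)=\#\{j:\xi_j(M)<\xi\}$, and let $\Pi_t(M)$ be the spectral projection onto the eigenvalues with $|\xi_j(M)|\le t$.

\emph{Step 1: Eigenvalue counts.} Call $M$ \emph{regular} if its spectrum has $\mathcal D_n\le4T$. In that case
\begin{equation}\label{e:count}
\Tr\Pi_t(M)\le Ct\quad(t\ge T),\qquad\Tr\Pi_t(M)\ge ct\quad(CT\le t\le n).
\end{equation}
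Since $H_r$ and $H$ share an $m\times m$ corner, their counting functions differ by at most $T$, by interlacing. Deleting a row and column changes a counting function by at most one. So by Theorem~\ref{t:rigid}, with probability at least $1-n^{-k-1}$, the matrix $A$ and all of its principal submatrices $A_j$ of size $n-2$ are regular. Here $A_j$ omits row and column $j$.

\emph{Step 2: Weak delocalization.} We claim that $\max_j\Pi_L(A)_{jj}\le Cn^{-\sigma}$ with probability at least $1-Cn^{-\sigma}$. Let $\Lambda=n^{1-\sigma}\ge L$ and $z=X\sqrt n+i\Lambda/\sqrt n$. Every Hermitian $M$ satisfies $\Im(M-z)^{-1}\ge\frac{\sqrt n}{2\Lambda}\Pi_\Lambda(M)$. Let $a_j$ be column $j$ of $A$ without its diagonal entry. Applying the inequality to $A$ and then to $A_j$, with the Schur complement formula for $(A-z)^{-1}_{jj}$, gives
\[
\Pi_L(A)_{jj}\le\frac{2\Lambda/\sqrt n}{|A_{jj}-z-a_j^*(A_j-z)^{-1}a_j|}\le\frac{4\Lambda^2/n}{a_j^*\Pi_\Lambda(A_j)a_j}.
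\]
Given a regular $A_j$, \eqref{e:quad} and \eqref{e:count} show that the last denominator is at least $c\Lambda$, except with probability $C\Lambda^{-1-\varepsilon/4}=Cn^{-1-\sigma}$. A union bound proves the claim.

\emph{Step 3: Reduction to counting functions.} Fix a compact interval $I$ whose interior contains $U/\rho_{sc}(X)$ for all $|X|<2-\alpha$. If $A$ is regular, then $B$ and $B'$ have $O(T)$ points $\xi_j$ in $I$, so $|S(B)|+|S(B')|\le CT^k$. The exceptional events of Steps 1 and 2 thus contribute $O(n^{-1}+T^kn^{-\sigma})$ to the difference of the expectations. From now on we fix a regular $A$ which satisfies the bound of Step 2.

Moving each $\xi_j$ to the nearest point $\hat\xi_j$ of $I$ does not change $S$, and only $O(T)$ indices contribute to $S(B)$ or $S(B')$. As $F$ is Lipschitz,
\begin{equation}\label{e:lip}
|S(B)-S(B')|\le CT^{k-1}\sum_j|\hat\xi_j(B)-\hat\xi_j(B')|=CT^{k-1}\int_I|N_B(\xi)-N_{B'}(\xi)|\,d\xi.
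\end{equation}
Write $\xi_j=\xi_j(A)$, and let $f_j$ be corresponding orthonormal eigenvectors. Inertia is additive under Schur complements, so for $\xi\notin\{\xi_j\}$,
\[
N_B(\xi)=N_A(\xi)+\mathbf 1_{Q>0},\qquad Q:=X+\frac\xi n-\frac\omega{\sqrt n}-\sum_j\frac{|f_j^*v|^2}{\xi-\xi_j}.
\]
The same holds for $B'$, with $\widetilde Q$ defined from $(g,\omega')$. The points of $I$ within $1/L$ of some $\xi_j$ have total measure $O(T/L)$. By \eqref{e:lip}, it suffices to couple $B$ and $B'$ so that, for every other $\xi\in I$,
\begin{equation}\label{e:sign}
\PP\big(\mathbf 1_{Q>0}\ne\mathbf 1_{\widetilde Q>0}\big)\le CTL^{-1/4}.
\end{equation}

\emph{Step 4: The coupling.} Let $\Pi=\Pi_L(A)$, and let $e_j$ be the coordinate vectors. The sum $\Pi v=\sum_jv_j\Pi e_j$ lies in a space of real dimension $O(L)$, and
\[
\sum_j\E|v_j\Pi e_j|^3\le Cn^{-\sigma/2}\Tr\Pi\le CL^{-8}.
\]
Apply \eqref{e:yur} with $\delta=L^{-2}$, so that $\eta\le C/L$. Complete the resulting Gaussian vector to $(g,\omega')$ with independent Gaussian variables. The event $\mathcal G=\{|\Pi v-\Pi g|\le3L^{-2}\}$ then has probability at least $1-CL^{-1/4}$.

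We now compare $Q$ with $\widetilde Q$. On $\mathcal G$, the sums over $|\xi_j|\le L$ differ by at most $L\cdot3L^{-2}(|\Pi v|+|\Pi g|)$, which has expectation $O(L^{-1/2})$. The sums over $|\xi_j|>L$ have equal means. By \eqref{e:quad} and \eqref{e:count}, their variances are at most $C\sum_{|\xi_j|>L}\xi_j^{-2}\le C/L$. Finally, $\E|\omega-\omega'|/\sqrt n\le2n^{-1/2}$. Hence $\E[|Q-\widetilde Q|\mathbf 1_{\mathcal G}]\le CL^{-1/2}$, and
\[
\PP\big(|Q-\widetilde Q|>L^{-1/4}\big)\le CL^{-1/4}.
\]
By \eqref{e:count}, some $j$ has $|\xi-\xi_j|\le CT$. The variable $|f_j^*g|^2$ is a standard exponential, independent of the other terms of $\widetilde Q$. So $\widetilde Q$ has density at most $CT$, and $\PP(|\widetilde Q|\le L^{-1/4})\le CTL^{-1/4}$. These two bounds give \eqref{e:sign}.
\end{proof}

\end{document}
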